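\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\one}{\mathbf 1}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\Xs}{X_{\bullet}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\title{The Hodge 1-motive of a singular complex variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

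\begin{document}
\maketitle

\begin{abstract}
We disprove Barbieri-Viale's cohomological Grothendieck--Hodge conjecture for
singular varieties, and find the exact range of dimensions in which it holds
in every codimension other than two.
\end{abstract}

\section{Introduction}

Let $X$ be a proper scheme over $\C$, let $p,i\ge 0$, and put
$H=H^{2p+i}(X,\Q)$. The extension
\[
0\to \gr^W_{2p-1}H\to W_{2p}H/W_{2p-2}H\to \gr^W_{2p}H\to 0
\]
defines a map $e:\Hdg(\gr^W_{2p}H)\to J(\gr^W_{2p-1}H)$ from the rational
$(p,p)$-classes to an intermediate Jacobian. Let $A\subseteq J(\gr^W_{2p-1}H)$
be the abelian variety attached to the largest Hodge substructure of type
$\{(p,p-1),(p-1,p)\}$, and let $L=e^{-1}(A)$. The isogeny 1-motive $[L\to A]$
is the \emph{Hodge 1-motive} of $H$. For $X$ smooth and $i=0$ it is the space
of Hodge classes, which the Hodge conjecture describes by algebraic cycles.

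Barbieri-Viale proposed such a description for every $X$. For $T$ smooth and
proper, let $\NS^p(T)$ be the group of codimension $p$ cycles modulo algebraic
equivalence. Let $J^p_a(T)$ and $F^2_a(T)$ be the image and the kernel of the
Abel--Jacobi map on algebraically trivial cycles. Evaluating the exact sequence
\[
0\to J^p_a\to \CH^p/F^2_a\to \NS^p\to 0
\]
on a smooth proper hypercovering $\Xs\to X$ gives a short exact sequence of
complexes, hence a boundary map $\lambda$. The cycle class map and the
inclusion of $J^p_a$ in the intermediate Jacobian give the vertical arrows of a
square
\begin{equation}\label{square}
\begin{CD}
H^i(\NS^p(\Xs)) @>{\lambda}>> H^{i+1}(J^p_a(\Xs))\\
@VVV @VVV\\
\Hdg(\gr^W_{2p}H) @>{e}>> J(\gr^W_{2p-1}H).
\end{CD}
\end{equation}
Here and below all groups are tensored with $\Q$.

\begin{conjecture}[{\cite[Introduction and 2.3.4]{BV1}; see also \cite{BV2}}]
\label{conj}
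The square \eqref{square} commutes, and the image of its top row is the Hodge
1-motive. That is, the left vertical map has image $L$ and the right vertical
map has image $A$.
\end{conjecture}

For $p=1$ this is a case of Deligne's conjecture on 1-motives, proved by
Barbieri-Viale, Rosenschon and Saito \cite{BRSa} and by Ramachandran
\cite{Ra}. For $p=2$, Bloch \cite[Appendix A]{Ja} showed that Hodge classes on
a singular variety need not come from any contravariant Chow theory; see also
\cite[\S 8]{Ar}. The obstruction in his example is a zero-cycle in the
Albanese kernel of a surface. It vanishes modulo algebraic equivalence, so it
does not affect Conjecture \ref{conj}.

We show that \eqref{square} always commutes, up to a sign fixed by conventions
(Proposition \ref{ext}). The assertion about images is false. Our main theorem
decides it, without any unproved hypothesis, for all $p\ne 2$.

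\begin{theorem}\label{main}
Let $n,p,i\ge 0$ be integers.
\begin{itemize}
\item[(i)] If $p\le 1$ or $p\ge n-i-1$, Conjecture \ref{conj} holds for
$(p,i)$ and every proper scheme of dimension $n$.
\item[(ii)] If $3\le p\le n-i-2$, there is an integral projective variety of
dimension $n$ for which Conjecture \ref{conj} fails for $(p,i)$, whichever
hypercovering is used.
\end{itemize}
\end{theorem}

The first counterexample is a fivefold with normalization $\PP^2\times\PP^3$.
In higher dimension the singularities can be made much milder.

\begin{theorem}\label{normal}
For every $p\ge 3$ there is a normal projective rational variety $X$ with
exactly one singular point, such that $H^{2p}(X,\Q)$ is pure of type $(p,p)$
and
\[
\dim H^0(\NS^p(\Xs))<\dim H^{2p}(X,\Q)
\]
for every smooth proper hypercovering $\Xs\to X$. In particular Conjecture
\ref{conj} fails for $X$. If $p\ge4$, the singularity can be taken to be
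rational.
\end{theorem}

We do not decide the remaining case $p=2$, $n\ge i+4$, which for $i=0$ contains
the Hodge conjecture in degree four. We do identify what it amounts to.
Consider the statement
\begin{itemize}
\item[$(N_p)$] on every smooth projective variety, a homologically trivial
codimension $p$ cycle with trivial Abel--Jacobi invariant is algebraically
trivial up to torsion.
\end{itemize}
Nori \cite{No} disproved $(N_p)$ for $p\ge3$ and conjectured $(N_2)$.

\begin{theorem}\label{equiv}
Let $p\ge1$.
\begin{itemize}
\item[(i)] Suppose that Conjecture \ref{conj} holds for $(p,0)$ and all normal
projective varieties with at most one singular point. Then $(N_p)$ holds. So
do the Hodge conjecture in codimension $p$ and the general Hodge conjecture in
degree $2p-1$ and coniveau $p-1$.
\item[(ii)] The general Hodge conjecture and $(N_p)$ together imply Conjecture
\ref{conj} for $(p,i)$, for all $i\ge 0$ and all proper $X$.
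\end{itemize}
\end{theorem}

Thus, granting the general Hodge conjecture, the case $p=2$ is equivalent to
Nori's conjecture.

The proofs start by identifying $e$ with a boundary map for the Deligne
cohomology of the components of $\Xs$. This extends the argument used for
$p=1$ in \cite{BRSa} and \cite[\S 2]{BRSr}. Conjecture \ref{conj} then becomes
a property of the Gillet--Soul\'e weight complex of $X$, and Theorem
\ref{main}(i) follows from the dimension bounds for that complex.

For the counterexamples we follow Bloch's scheme: a cycle on a resolution has a
cohomology class that descends, while its restriction to the exceptional locus
prevents the cycle from descending. We take these restrictions to be Nori's
cycles. (Nori's theorem was applied to the homology of singular varieties in
\cite{DFM}.) One must also ensure that the obstruction cannot be cancelled by a
homologically trivial cycle on the resolution. For this we show that every
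smooth connected subvariety of a smooth projective variety $G$ is the
exceptional locus of a contraction of a projective bundle over $G$
(Proposition \ref{contract}). Taking $G$ to be a product of Grassmannians turns
an arbitrary cycle on an arbitrary variety into a test of the conjecture.

\medskip
\noindent{\bf Notations.} Schemes are of finite type over $\C$. Chow groups,
cohomology groups and intermediate Jacobians are tensored with $\Q$, and Tate
twists are suppressed. We write $\AJ$ for the Abel--Jacobi map. For a vector
space or vector bundle $E$, $\PP(E)$ parametrizes the lines in $E$.

\section{Hodge 1-motives and weight complexes}

In this section we restate Conjecture \ref{conj} in terms of complexes of
motives. For a polarizable rational Hodge structure $V$ of weight $2p$, put
$\Hdg(V)=V\cap V^{p,p}$. For $V$ of weight $2p-1$, put $J(V)=V_\C/(F^p+V)$ and
$J_h(V)=J(V')$, where $V'\subseteq V$ is the largest substructure of type
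$\{(p,p-1),(p-1,p)\}$. These are additive functors on semisimple categories,
so they are exact.

Let $\MM$ be the category of effective Chow motives with rational coefficients.
We write $h(T)$ for the contravariant motive of a smooth proper scheme $T$,
$\one$ for the unit and $\LL$ for the Lefschetz motive. Put
\[
\Hdg^p=\Hdg\circ H^{2p},\qquad J^p=J\circ H^{2p-1},\qquad
J^p_h=J_h\circ H^{2p-1},
\]
and let $D^p(T)$ be the Deligne cohomology group
$H^{2p}_{\mathcal D}(T,\Q(p))$. The Deligne cycle class is compatible with
correspondences and restricts to $\AJ$ on homologically trivial cycles
\cite[\S 7]{EV}. It gives a commutative diagram of additive functors on $\MM$
with exact rows
\begin{equation}\label{functors}
\begin{CD}
0@>>> J^p_a @>>> \CH^p/F^2_a @>>> \NS^p @>>> 0\\
@. @VVV @VVV @VVV\\
0@>>> J^p @>>> D^p @>>> \Hdg^p @>>> 0.
\end{CD}
\end{equation}
One has $J^p_a\subseteq J^p_h$. Equality is the general Hodge conjecture in
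degree $2p-1$ and coniveau $p-1$.

Let $M$ be a cochain complex in $\MM$, with differential $\delta$. The bottom
row of \eqref{functors} gives a boundary map
$\partial:H^i(\Hdg^p(M))\to H^{i+1}(J^p(M))$. Define
\begin{align*}
A^{p,i}(M)&=H^{i+1}(J^p_h(M))\subseteq H^{i+1}(J^p(M)),\\
L^{p,i}(M)&=\partial^{-1}A^{p,i}(M),\\
A_a^{p,i}(M)&=\im\{H^{i+1}(J^p_a(M))\to H^{i+1}(J^p(M))\},\\
L_a^{p,i}(M)&=\im\{H^i(\NS^p(M))\to H^i(\Hdg^p(M))\}.
\end{align*}
The inclusion in the first line holds because $J_h$ and $J$ are exact. By
\eqref{functors},
\begin{equation}\label{incl}
A_a^{p,i}(M)\subseteq A^{p,i}(M),\qquad L_a^{p,i}(M)\subseteq L^{p,i}(M).
\end{equation}
All four groups are invariant under homotopy equivalence and commute with
direct sums. Those of $M[-i]$ for $(p,i)$ are those of $M$ for $(p,0)$.

Let $\Xs\to X$ be a smooth proper hypercovering. By \cite[\S 8]{De}, the
spectral sequence $H^q(X_j)\Rightarrow H^{q+j}(X)$ degenerates at $E_2$ and
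gives isomorphisms of Hodge structures
\begin{equation}\label{weights}
\gr^W_qH^{q+j}(X)=H^j(H^q(\Xs)).
\end{equation}
Hence $e$ has the same source and target as the map $\partial$ for $M=h(\Xs)$.

\begin{proposition}\label{ext}
We have $e=\pm\partial$, with a sign depending only on $i$ and on conventions.
The square \eqref{square} therefore commutes up to this sign, and the Hodge
1-motive has $L=L^{p,i}(h(\Xs))$ and $A=A^{p,i}(h(\Xs))$.
\end{proposition}

\begin{proof}
For $T$ smooth and proper, let $S(T)\subseteq S_\C(T)$ be the complexes of
smooth singular cochains with rational and complex values. Let $F(T)$ be the
$p$-th step of the Hodge filtration on the complex of smooth forms. Integration
embeds $F(T)$ in $S_\C(T)$, functorially in $T$. The group $D^p(T)$ is the
degree $2p$ cohomology of the complex with terms
$S^k\oplus F^k\oplus S_\C^{k-1}$ and differential
\[
d(x,y,b)=(dx,\ dy,\ x-y-db).
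\]
The map $J^p\to D^p$ is $b\mapsto(0,0,b)$.

Form the double complexes $S(\Xs)$, $S_\C(\Xs)$ and $F(\Xs)$, with total
differential $\Delta=\delta+(-1)^jd$ on column $j$. The spectral sequences of
the first two degenerate at $E_2$. Morphisms of Hodge structures are strict, so
the $E_2$-term of the third injects into that of the second. Hence the third
degenerates at $E_2$ as well.

Let $a\in\Hdg^p(X_i)$ satisfy $\delta a=0$, and let $\alpha$ be its class. By
degeneration there are total cocycles $x=(x_i,x_{i+1},\dots)$ in $S(\Xs)$ and
$y=(y_i,y_{i+1},\dots)$ in $F(\Xs)$, supported in the columns $j\ge i$, such
that $x_i$ and $y_i$ both represent $a$. They give lifts of $\alpha$ to
$W_{2p}H$ and to $F^pW_{2p}H_\C$. By Carlson's formula \cite{Ca}, $e(\alpha)$
is the image of $[x-y]\in W_{2p-1}H_\C$ in $J(\gr^W_{2p-1}H)$.

Choose $b\in S_\C^{2p-1}(X_i)$ with $x_i-y_i=db$. The cocycle
$x-y-(-1)^i\Delta b$ is supported in the columns $j\ge i+1$. Its leading
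component
\[
c=x_{i+1}-y_{i+1}-(-1)^i\delta b
\]
therefore represents $e(\alpha)$. On the other hand, $(x_i,y_i,b)$ is a Deligne
cocycle lifting $a$. The equations $\Delta x=\Delta y=0$ give
$\delta x_i=(-1)^idx_{i+1}$ and $\delta y_i=(-1)^idy_{i+1}$, so
\[
\delta(x_i,y_i,b)-(-1)^id(x_{i+1},y_{i+1},0)=(0,0,(-1)^{i+1}c).
\]
Thus $\partial\alpha=(-1)^{i+1}e(\alpha)$. The remaining assertions follow from
\eqref{functors} and the definitions.
\end{proof}

We use the following properties of the weight complex.

\begin{proposition}[Gillet--Soul\'e]\label{GS}
To each proper scheme $X$ is attached a complex $W(X)$ in $\MM$, well defined
up to homotopy equivalence, with the following properties.
\begin{itemize}
\item[(i)] $W(X)\simeq h(\Xs)$ for every smooth proper hypercovering
$\Xs\to X$.
\item[(ii)] $W(X)\simeq[h(V_0)\to h(V_1)\to\cdots]$, with $V_j$ smooth and
projective of dimension at most $\dim X-j$.
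\item[(iii)] $W(X\times X')\simeq W(X)\otimes W(X')$ for $X$ and $X'$
projective.
\item[(iv)] Let $\rho:P\to X$ be proper and an isomorphism outside a closed
subscheme $Z\subseteq X$. If $P$, $Z$ and $Y=\rho^{-1}(Z)_{\rm red}$ are
smooth, then $W(X)\simeq[h(P)\oplus h(Z)\to h(Y)]$. This complex lies in
degrees $0$ and $1$, and its differential is the difference of the pullbacks.
\end{itemize}
\end{proposition}

Parts (ii) and (iii) are in \cite[Theorem 2]{GS1}; for (iv) see
\cite[\S 2.2]{GS1} and \cite{GN}. For hyperenvelopes, (i) is the definition of
$W(X)$. Its extension to proper hypercoverings, with rational coefficients, is
in \cite[\S\S 3 and 5]{GS2}. That paper uses projective components and
$K_0$-correspondences. One reduces to projective components by
\cite[Lemma 2, Proposition 2]{GS1}, and passes to $\MM$ by applying
Riemann--Roch and keeping the degree zero parts of the homotopy inverse and of
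the homotopies.

\begin{corollary}\label{restate}
Conjecture \ref{conj} holds for $X$ and $(p,i)$ if and only if both inclusions
\eqref{incl} are equalities for $M=W(X)$. In particular, its validity does not
depend on the hypercovering.\qed
\end{corollary}

Say that a smooth projective variety is \emph{of Tate type} if its motive is a
direct sum of powers of $\LL$. Products of Grassmannians are of Tate type, and
so are projective bundles over them.

\begin{lemma}\label{test}
In Proposition \ref{GS}(iv), assume that $P$ and $Z$ are of Tate type. Put
$C=\CH^p(P)\oplus\CH^p(Z)$, and let $\delta:C\to\CH^p(Y)$ be the difference of
the pullbacks. For $M=W(X)$ we have $A^{p,0}=J^p_h(Y)$, $A_a^{p,0}=J^p_a(Y)$,
and
\begin{align*}
L^{p,0}&=\{\xi\in C\mid \delta\xi\text{ is homologically trivial and }
\AJ(\delta\xi)\in J^p_h(Y)\},\\
L_a^{p,0}&=\{\xi\in C\mid \delta\xi\text{ is algebraically trivial}\}
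=H^0(\NS^p(M)).
\end{align*}
\end{lemma}

\begin{proof}
On $h(P)\oplus h(Z)$, the functors $\CH^p$, $\NS^p$, $D^p$ and $\Hdg^p$ all take
the value $C$, and $J^p$ vanishes. Hence $H^1(J^p(M))=J^p(Y)$, and likewise for
$J^p_h$ and $J^p_a$. The groups $H^0(\Hdg^p(M))$ and $H^0(\NS^p(M))$ are the
kernels of $C\to H^{2p}(Y)$ and $C\to\NS^p(Y)$. On the first of these,
$\partial\xi$ is the Deligne class of $\delta\xi$, which is $\AJ(\delta\xi)$.
\end{proof}

\section{Cycles restricted from varieties of Tate type}

To apply Lemma \ref{test} we need cycles on $Y$ that extend to an ambient
variety of Tate type. Every cycle does so after a suitable embedding.

\begin{lemma}\label{grass}
Let $Y$ be a smooth connected projective variety and $z\in\CH^p(Y)$. There are
a closed immersion of $Y$ in a product $G$ of Grassmannians and a class
$\zeta\in\CH^p(G)$ with $\zeta|_Y=z$.
\end{lemma}

\begin{proof}
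The Chern character $K_0(Y)_\Q\to\CH^*(Y)$ is bijective. So
$z=\sum_k r_k\,\mathrm{ch}_p(E_k)$ for finitely many vector bundles $E_k$ and
$r_k\in\Q$. Embed $Y$ in $\PP^N$ so that every $E_k(1)$ is globally generated.
Then $E_k(1)$ is the pullback of the universal quotient bundle $Q_k$ under a
morphism from $Y$ to a Grassmannian $G_k$. Take $G=\PP^N\times\prod_kG_k$ and
$\zeta=\sum_kr_k\,\mathrm{ch}_p(Q_k\otimes\OO_{\PP^N}(-1))$.
\end{proof}

For the sharp bound in Theorem \ref{main} we need a smaller ambient variety. We
use the following case of \cite[Theorem 1]{No}; see also
\cite[Theorem 2]{DFM}.

\begin{theorem}[Nori]\label{nori}
Let $V$ be a smooth projective variety with a very ample line bundle, and let
$\zeta\in\CH^q(V)$ have nonzero class in $H^{2q}(V)$. Let $Y\subset V$ be a
very general complete intersection of hypersurfaces of sufficiently large
degrees, with $\dim Y>q$. Then $\zeta|_Y$ is nonzero in $\NS^q(Y)$.
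\end{theorem}

\begin{lemma}\label{ci}
Let $q\ge3$, $c\in\{1,2\}$ and $V=\PP^{c+1}\times\PP^q$. Let $Y\subset V$ be
the intersection of $c$ very general hypersurfaces of bidegree $(d,d)$, with
$d\gg0$. Let $t$ and $s$ be the hyperplane classes of the two factors, and put
\[
\zeta=\sum_{k=0}^{c+1}(-1)^kt^ks^{q-k}\in\CH^q(V).
\]
Then $(s+t)\zeta=0$ and $H^{2q-1}(Y)=0$. The cycle $\zeta|_Y$ is homologically
trivial but not algebraically trivial.
\end{lemma}

\begin{proof}
The sum telescopes: $(s+t)\zeta=s^{q+1}+(-1)^{c+1}t^{c+2}s^{q-c-1}=0$. We have
$\dim Y=q+1$. By weak Lefschetz and duality, the Gysin map
$H^m(Y)\to H^{m+2c}(V)$ is bijective for $m>q+1$. As $q\ge3$, this applies to
$m=2q-1$ and $m=2q$. The first case gives $H^{2q-1}(Y)=0$. In the second, the
class of $\zeta|_Y$ maps to $d^c(s+t)^c\zeta=0$, so it vanishes. The class of
$\zeta$ in $H^{2q}(V)$ is nonzero and $\dim Y>q$, so Theorem \ref{nori} gives
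the last assertion.
\end{proof}

\begin{lemma}\label{rational}
Let $p\ge4$. There are a product $G$ of projective spaces, a smooth rational
divisor $Y'\subset G$ and a class $\zeta'\in\CH^p(G)$ such that
$H^{2p-1}(Y')=0$, and $\zeta'|_{Y'}$ is homologically trivial but not
algebraically trivial.
\end{lemma}

\begin{proof}
Take $V$, $Y=\{f_1=f_2=0\}$ and $\zeta$ from Lemma \ref{ci}, with $q=p-1$ and
$c=2$. Let $G=V\times\PP^1$ and $Y'=\{u_1f_1+u_2f_2=0\}$, where $u_1,u_2$ are
coordinates on $\PP^1$. Then $Y'$ is the blow-up of $V$ along $Y$. Let
$j:B\to Y'$ be the exceptional divisor and $\tau:B\to Y$ its projection.

The hyperplane class $\eta$ of $\PP^1$ restricts to $d(s+t)-B$ on $Y'$. Put
$\zeta'=\zeta\eta$. Since $(s+t)\zeta=0$, we get
$\zeta'|_{Y'}=-j_*\tau^*(\zeta|_Y)$. By the blow-up formula
$h(Y')\cong h(V)\oplus(h(Y)\otimes\LL)$, the map $j_*\tau^*$ is injective on
$\NS^q(Y)$, and $H^{2p-1}(Y')=H^{2p-1}(V)\oplus H^{2q-1}(Y)$. The claims now
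follow from Lemma \ref{ci}.
\end{proof}

\section{$(p,p)$-classes on singular projective varieties}

We give two ways of producing a singular variety from a pair $Y\subset G$
without introducing homologically trivial cycles on the resolution. The first
is a pinching in the sense of Ferrand \cite{Fe}, and preserves the dimension.

\begin{lemma}\label{pinch}
Let $V\subseteq\PP^N$ be a smooth connected projective variety of dimension
$m+1\ge2$, and let $Y\subset V$ be a smooth hypersurface section. There are an
integral projective variety $X$, a closed subvariety $Z\cong\PP^m$ of $X$, and
a finite morphism $\nu:V\to X$ such that $\nu^{-1}(Z)=Y$ and
$V\setminus Y\cong X\setminus Z$.
\end{lemma}

\begin{proof}
Let $R$ be the homogeneous coordinate ring of $V$ and $f\in R$ the equation of
$Y$. Choose linear forms $u_0,\dots,u_m$ with no common zero on $Y$. Then $R$
is finite over $\C[u_0,\dots,u_m,f]$. So the intermediate graded ring
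\[
R'=\C[u_0,\dots,u_m]+fR
\]
is finitely generated, and $R$ is finite over it. Put
$X=\operatorname{Proj}R'$, and let $Z$ be defined by the ideal $fR$ of $R'$.
Then $\nu^{-1}(Z)=Y$.

The ring $R'/fR$ is generated by the $u_k$. It has dimension $m+1$, because
$R/fR$ is a finite extension of it. It is therefore a polynomial ring, and
$Z\cong\PP^m$. Finally $(fR)^2\subseteq fR'$, so $X\setminus Z$ is the locus
$f\neq0$, and $R'[1/f]=R[1/f]$.
\end{proof}

The second construction raises the dimension and gives a normal isolated
singularity. It is cut out of the usual small resolution of the cone over a
Segre product.

\begin{proposition}\label{contract}
Let $G$ be a smooth connected projective variety, and let $Y\subset G$ be a
smooth connected closed subvariety of positive dimension. There are a
projective bundle $P\to G$, a closed immersion $Y\to P$ over $G$, and a
morphism $\rho:P\to X$ onto a normal projective variety with the following
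properties.
\begin{itemize}
\item[(i)] $X$ has exactly one singular point $x$. Moreover $\rho^{-1}(x)=Y$ as
sets, and $P\setminus Y\cong X\setminus\{x\}$.
\item[(ii)] If $Y$ is a divisor in $G$ and $H^j(Y,\OO_Y)=0$ for $j>0$, then $x$
is a rational singularity.
\end{itemize}
\end{proposition}

\begin{proof}
Write $Y$ as the zero scheme of a section $f$ of a vector bundle $E$ on $G$.
If $Y$ is a divisor, take $E=\OO(Y)$. Otherwise take a sum of copies of a
sufficiently ample line bundle. Choose an embedding $G\subseteq\PP(U)$ such
that $E(1)$ is globally generated and $H^j(Y,\OO_Y(k))=0$ for all $j,k>0$.
There is then a surjection $g:\OO(-1)^m\to E$, and we may assume
$m\ge\rk E+2$. The sheaf
\[
K=\ker\{(f,g):\OO\oplus\OO(-1)^m\to E\}
\]
is a subbundle of rank at least $3$. Put
\[
P=\PP(K)\subseteq \widetilde P=\PP(\OO\oplus\OO(-1)^m).
\]

The inclusion $\OO(-1)\subseteq U\otimes\OO$ identifies $\widetilde P$ with a
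closed subvariety of $G\times\PP(\C\oplus U^m)$. Its points are the pairs
$(y,[w:v_1:\dots:v_m])$ with every $v_k$ on the line $y$. Let
$r:\widetilde P\to\PP(\C\oplus U^m)$ be the second projection and
$o=[1:0:\dots:0]$. Over the open set $v_k\ne0$, the variety $\widetilde P$ lies
in the graph of the morphism $y=[v_k]$. Hence $r$ is a closed immersion over
the complement of $o$.

The fibre $r^{-1}(o)$ is the section $\PP(\OO)\cong G$. The line $\OO$ lies in
$K$ exactly where $f$ vanishes, so $P\cap r^{-1}(o)=Y$. Let $\rho:P\to X$ be
the Stein factorization of $r|_P$. Then $X$ is normal and projective. As $Y$ is
connected, a single point $x\in X$ lies over $o$, and $\rho$ is an isomorphism
away from $x$. The exceptional locus $Y$ has positive dimension and has
codimension at least $2$ in $P$. The exceptional locus of a projective
birational morphism to a smooth variety is a divisor, so $x$ is singular. This
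proves (i).

For (ii), work in the chart $w=1$, which is the total space of $\OO(-1)^m$.
There $P$ has the equation $f(y)+g(v)=0$. Therefore
\[
T_P|_Y=\ker\{(df,g):T_G|_Y\oplus\OO_Y(-1)^m\to E|_Y\}.
\]
Since $Y$ is a smooth divisor, $df$ is surjective with kernel $T_Y$. So the
second projection identifies the normal bundle of $Y$ in $P$ with
$\OO_Y(-1)^m$. If $\mathcal I$ is the ideal of $Y$ in $P$, then
$\mathcal I^k/\mathcal I^{k+1}$ is a sum of copies of $\OO_Y(k)$. It has no
higher cohomology for any $k\ge0$. The theorem on formal functions gives
$R^j\rho_*\OO_P=0$ for $j>0$.
\end{proof}

We can now prove the theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
(i) We use Corollary \ref{restate}. For $p\le1$ we have $\NS^p=\Hdg^p$ and
$J^p_a=J^p$, so the inclusions \eqref{incl} are equalities.

Let $p\ge2$ and $p\ge n-i-1$. Represent $M=W(X)$ as in Proposition
\ref{GS}(ii), so that $\dim V_i\le p+1$ and $\dim V_{i+1}\le p$. The Hodge
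conjecture holds for cycles of dimension at most one, by hard Lefschetz and the
Lefschetz $(1,1)$-theorem. Hence $\NS^p(V_i)\to\Hdg^p(V_i)$ is surjective.
Cycles of codimension $p$ on $V_{i+1}$ are zero-cycles, so
$\NS^p(V_{i+1})\to\Hdg^p(V_{i+1})$ is injective and
$J^p_a(V_{i+1})=J^p(V_{i+1})$.

It follows that every cocycle in $\Hdg^p(V_i)$ lifts to a cocycle in
$\NS^p(V_i)$, and that every cocycle in $J^p(V_{i+1})$ lies in
$J^p_a(V_{i+1})$. Thus $L_a^{p,i}(M)=H^i(\Hdg^p(M))$ and
$A_a^{p,i}(M)=H^{i+1}(J^p(M))$. Again \eqref{incl} are equalities.

(ii) Take $V=\PP^2\times\PP^p$, $Y$ and $\zeta$ from Lemma \ref{ci}, with $q=p$
and $c=1$. Apply Lemma \ref{pinch} to the Segre embedding of $V$. This gives an
integral projective variety $X$ of dimension $p+2$, with $Z\cong\PP^{p+1}$.
Lemma \ref{test} applies with $P=V$. Since $J^p(Y)=0$, it shows that
\begin{equation}\label{fail}
(\zeta,0)\in L^{p,0}(W(X)),\qquad (\zeta,0)\notin L_a^{p,0}(W(X)).
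\end{equation}

Let $\Gamma$ be a nodal plane cubic. Proposition \ref{GS}(iv), applied to its
normalization, gives
\[
W(\Gamma)\simeq[h(\PP^1)\oplus\one\to\one\oplus\one]
\simeq\one\oplus\LL\oplus\one[-1].
\]
Put $X'=X\times\Gamma^i\times\PP^{\,n-i-p-2}$. This is an integral projective
variety of dimension $n$. By Proposition \ref{GS}(iii), $W(X)[-i]$ is a direct
summand of $W(X')$ up to homotopy. Hence \eqref{fail} gives
$L_a^{p,i}(W(X'))\ne L^{p,i}(W(X'))$, and Corollary \ref{restate} completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
For $p=3$, let $(G,Y,\zeta)$ be the triple $(V,Y,\zeta)$ of Lemma \ref{ci} with
$q=3$ and $c=1$. For $p\ge4$, let it be the triple $(G,Y',\zeta')$ of Lemma
\ref{rational}. Let $\rho:P\to X$ be given by Proposition \ref{contract}. Then
$X$ is normal and rational, with one singular point. For $p\ge4$ this is a
rational singularity, because $Y$ is then a smooth rational divisor.

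The complex $W(X)$ is $[h(P)\oplus\one\to h(Y)]$, and $H^{2p-1}(Y)=0$. By
\eqref{weights},
\[
H^{2p}(X)=\ker\{H^{2p}(P)\to H^{2p}(Y)\}.
\]
This is pure of type $(p,p)$, so the Hodge 1-motive is $[H^{2p}(X)\to0]$. By
Lemma \ref{test}, $H^0(\NS^p(\Xs))$ is the subspace of classes in
$H^{2p}(P)=\CH^p(P)$ whose restriction to $Y$ is algebraically trivial. The
pullback $\xi$ of $\zeta$ to $P$ restricts to $\zeta|_Y$. So $\xi$ lies in
$H^{2p}(X)$ but not in this subspace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
(i) For smooth $X$ the hypothesis is the Hodge conjecture in codimension $p$.
Let $Y$ be a smooth connected projective variety, which we may assume to have
positive dimension. Let $z\in\CH^p(Y)$ be homologically trivial with
$\AJ(z)=0$. Choose $Y\subset G$ and $\zeta$ by Lemma \ref{grass}, and then
$\rho:P\to X$ by Proposition \ref{contract}.

By hypothesis, Conjecture \ref{conj} holds for $X$. By Lemma \ref{test}, the
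equality $A_a^{p,0}=A^{p,0}$ says that $J^p_a(Y)=J^p_h(Y)$. By the same lemma,
the pullback of $\zeta$ to $P$ lies in $L^{p,0}$. It therefore lies in
$L_a^{p,0}$, which means that $z$ is algebraically trivial.

(ii) Represent $M=W(X)$ as in Proposition \ref{GS}(ii). The general Hodge
conjecture gives $J^p_a=J^p_h$, so $A_a^{p,i}(M)=A^{p,i}(M)$. Let
$\alpha\in L^{p,i}(M)$. By the Hodge conjecture, $\alpha$ is represented by the
class of a cycle $z\in\CH^p(V_i)$. Then $\delta z$ is homologically trivial,
and $\AJ(\delta z)$ represents $\partial\alpha$. Hence
\[
\AJ(\delta z)=v+\delta u,\qquad v\in J^p_h(V_{i+1}),\quad u\in J^p(V_i).
\]
By semisimplicity there is a morphism of Hodge structures
$\sigma:H^{2p-1}(V_{i+1})\to H^{2p-1}(V_i)$ with $\delta\sigma\delta=\delta$.
By the Hodge conjecture it is induced by a morphism $h(V_{i+1})\to h(V_i)$,
which we also call $\sigma$. The cycle $z'=z-\sigma\delta z$ has the same
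cohomology class as $z$, and
\begin{equation}\label{correct}
\AJ(\delta z')=(1-\delta\sigma)(v+\delta u)=(1-\delta\sigma)v
\in J^p_h(V_{i+1})=J^p_a(V_{i+1}).
\end{equation}
So $\delta z'$ differs from an algebraically trivial cycle by an element of
$\ker\AJ$. By $(N_p)$ it is algebraically trivial. Thus $z'$ is a cocycle of
$\NS^p(M)$ mapping to $\alpha$.
\end{proof}

\begin{remark}
The varieties of Theorem \ref{normal} rule out every contravariant cycle theory
that refines algebraic equivalence on smooth varieties. Let $\Phi$ be a
contravariant functor on projective varieties with a natural map
$\mathrm{cl}:\Phi\to H^{2p}$. Suppose that on smooth varieties $\mathrm{cl}$
factors through a natural map to $\NS^p$. For $\phi\in\Phi(X)$, the image of
$\rho^*\phi$ in $\NS^p(P)$ restricts to zero on $Y$, because $Y\to X$ factors
through a point. So the Hodge class $\xi$ is not in the span of
$\mathrm{cl}(\Phi(X))$.
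\end{remark}

\begin{remark}
The proofs show how to repair Conjecture \ref{conj}. Replace $\NS^p$ by the
quotient of $\CH^p$ by the algebraically trivial cycles and $\ker\AJ$, and
replace $F^2_a$ by $\ker\AJ$. By \eqref{correct}, the resulting statement
follows from the general Hodge conjecture for all $p$ and $i$. This quotient
is, however, defined by transcendental means. Barbieri-Viale also constructs a
1-motive from the conjectural Bloch--Beilinson filtration \cite{BV1}. Our
counterexamples concern the description by $\NS^p$, and we make no claim about
that other construction.
\end{remark}

\end{document}
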